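\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand\hahn[1]{{#1}[\![T]\!]}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Log{Log}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\title[A Singly Exponential B\'ezout Bound]{Hahn Polynomials and\\ a Singly Exponential B\'ezout Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P15 (14T10, 32A60)}

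\begin{document}

\begin{abstract}
  We show that $n$ equations in $n$ variables, with $m$ monomials and real or complex exponents of norm at most one, have at most $m^{O(nm)}$ isolated solutions in any unit ball in logarithmic coordinates.
  This holds for all coefficients, and for fixed $n$ it lowers the exponent in Khovanskii's bound from $m^2$ to $m\log m$.
  Applications concern positive solutions of fewnomial systems and roots over Hahn series of arbitrary rank.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A Hahn polynomial is a finite sum of monomials with real exponents.
These are the simplest convergent Hahn series, and Joswig and Smith \cite{JS} employ them to pass between tropical geometry of higher rank and ordinary geometry over $\RR$ or $\CC$.
That passage is well understood where tropical hypersurfaces meet transversally.
Elsewhere leading terms cancel, and they may do so again on many smaller scales.
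The stable intersection still bounds the total number of complex solutions, but that number grows with the exponents.
It does not tell how many solutions are positive, or how many can lie close together.
Here we bound such numbers in terms of the number of monomials, no matter how deep the cancellations are.

The basic result in this direction is due to Khovanskii \cite{Kho}.
For $n$ equations in $n$ variables with $m$ monomials altogether he bounds the number of nondegenerate positive solutions, and also the number of complex solutions in a region where the monomials have bounded arguments.
Both bounds have the shape $2^{\Theta(m^2)}$, even for $n=2$.
Bihan and Sottile \cite{BS} improved the first one, and the current record is $\frac32\,2^{\binom{k}{2}}n^k$ with $k=m-n-1$, by Wang and Wang \cite{WW}; the exponent is still quadratic.
The same holds for Gabrielov's bound on the multiplicity of a single solution \cite{Gab95}.
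Much smaller bounds are known in one variable, by Descartes' rule and a theorem of Tijdeman \cite{Tij}, and in the plane if one equation is a trinomial \cite{LRW}, \cite{KPT}.
That non-transversal tropical intersections do produce many positive solutions was shown by El Hilany \cite{ElH}.

In logarithmic coordinates Hahn polynomials become exponential sums.
Section~\ref{sec:exp} introduces the larger class of polynomials of degree $d$ in $z\in\CC^n$ and in $m$ exponentials $e^{a_j\cdot z}$ with $\|a_j\|\leq1$.
Our main result, Theorem~\ref{thm:main}, says that $n$ such functions have at most
\begin{equation}\label{eq:main}
  \bigl((n+m)\,d\bigr)^{Cn(n+m)}
\end{equation}
isolated common zeros in the unit ball, where $C$ is an absolute constant.
There is no assumption on the coefficients and no Diophantine condition on the exponents.
For fixed $n$ and $d\geq(m+1)^2$ this is best possible up to the constant in the exponent; cf.\ Example~\ref{ex:sharp}.

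The core of the proof is Section~\ref{sec:discs}, where we estimate how fast a polynomial can grow along the curve defined by $n-1$ of the equations.
That curve is a trajectory of a polynomial vector field.
For the order of vanishing at one point of a trajectory, singly exponential bounds go back to Nesterenko \cite{Nes} and Gabrielov \cite{Gab99}.
For a whole disc the bound of Novikov and Yakovenko \cite{NY} is a tower of exponentials in the dimension, while the recent one of Binyamini and Salant \cite{BSal} depends on the height of the polynomial.
Our approach is different.
If a polynomial grows fast, then it takes one value very often, and we show that the corresponding points are far apart within one real algebraic set of small complexity.
This is in the spirit of Yomdin's quantitative Sard theorem \cite{Yom}, and the use of constant combinations of closed forms is reminiscent of Ax's work \cite{Ax}.
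The outcome is a recursion which improves any bound that is polynomial in the degree, and Khovanskii's theorem only serves to start it.
In Section~\ref{sec:count} a curvature estimate turns this into a count of zeros.

Section~\ref{sec:few} returns to Hahn polynomials.
Theorem~\ref{thm:positive} bounds the number of \emph{all} nondegenerate positive solutions by $m^{Cnm}\gamma^{-n}$, where $\gamma$ measures how far the exponent vectors are from special position.
Corollary~\ref{cor:hahn} bounds the number of roots with given leading terms over Hahn series of any rank, for arbitrary integer exponents.
We stress that we do not obtain a singly exponential bound on all positive solutions which is independent of $\gamma$, and that \eqref{eq:main} improves on Khovanskii's exponent only if $n$ is small compared to $m/\log m$.
These two limitations are discussed in Section~\ref{sec:remarks}.

\section{Exponential polynomials}\label{sec:exp}
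\noindent
The letters $C$ and $c$ denote large and small positive absolute constants, which may change from one occurrence to the next.
We write $B_r\subset\CC^n$ and $\DD_r\subset\CC$ for the open ball and disc of radius $r$ around the origin, and $\DD=\DD_1$.

\subsection{Logarithmic coordinates}
Let $n,m\geq1$ and $N=n+m$.
Fix \emph{frequencies} $a_1,\dots,a_m\in\CC^n$ of Euclidean norm at most one.
Let $R=\CC[z_1,\dots,z_n,u_1,\dots,u_m]$, and let $R_d$ be the space of polynomials of degree at most $d$, where $d\geq1$.
Each $P\in R_d$ yields the entire function
\[
  \hat P(z) \ = \ P(z,e^{a_1\cdot z},\dots,e^{a_m\cdot z}) \enspace ,
\]
which we call an \emph{exponential polynomial of degree $d$}.
The class of these functions, for all choices of frequencies, is preserved by translations, by unitary changes of coordinates and by fixing some of the variables.
The derivations
\[
  \theta_j \ = \ u_j\frac{\partial}{\partial u_j} \qquad\text{and}\qquad \partial_i \ = \ \frac{\partial}{\partial z_i}+\sum_j a_{ji}\theta_j
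\]
map $R_d$ to itself, and $\partial_i$ corresponds to the $i$th partial derivative of $\hat P$.
A solution of a square system is \emph{nondegenerate} if the Jacobian determinant does not vanish there.

\begin{example}
  Consider $e^{z_1}-1+\epsilon g$ and $e^{\alpha z_1}-1+\epsilon h$, where $g$ and $h$ are exponential sums in $z_1,z_2$.
  For $\epsilon=0$ both vanish on the line $z_1=0$.
  For small $\epsilon$ the first function defines a curve near that line, on which the second one equals $\epsilon(h-\alpha g)+O(\epsilon^2)$.
  The term $h-\alpha g$ may again be tiny on the curve, and so on.
  Jensen's formula bounds the number of zeros only in terms of this smallness.
\end{example}

\subsection{Two bounds from real geometry}
We will need the following known results.

\begin{theorem}[{Khovanskii \cite[\S1.4]{Kho}}]\label{thm:kho}
  Consider $\ell$ real polynomials of degree at most $e$ in $x\in\RR^\ell$, in the exponentials of $p$ linear forms and in the sines and cosines of $q$ linear forms.
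  In the region where the latter forms have absolute value less than $\pi/2$ there are at most $e^\ell(\ell e+q+1)^{p+q}\,2^{q+\binom{p+q}{2}}$ nondegenerate common zeros.
\end{theorem}

Apply this to real and imaginary parts, with the forms $\operatorname{Re}(a_j\cdot z)$ and $\frac12\operatorname{Im}(a_j\cdot z)$.
It follows that $n$ exponential polynomials of degree $d$ have at most
\begin{equation}\label{eq:kho}
  (3d)^{2n}(6nd+m+1)^{2m}\,2^{2m^2}
\end{equation}
nondegenerate common zeros in $B_3$.

\begin{theorem}[{Milnor \cite{Mil}; D'Acunto and Kurdyka \cite{DK}}]\label{thm:dk}
  Let $\Sigma\subset\RR^\ell$ be the zero set of a real polynomial of degree $e$, and suppose that $\Sigma$ lies in a ball of radius $r$.
  Then $\Sigma$ has at most $(2e)^\ell$ connected components, and any two points in the same component are joined by a path in $\Sigma$ of length at most $r(Ce)^\ell$.
\end{theorem}

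\section{Growth along flat discs}\label{sec:discs}
\noindent
Throughout this section we fix $f_1,\dots,f_{n-1}\in R_d$, and we put $k=N-1$.
Let $\omega_1,\dots,\omega_k$ be the closed one-forms
\[
  df_1,\ \dots,\ df_{n-1},\quad \frac{du_1}{u_1}-a_1\cdot dz,\ \dots,\ \frac{du_m}{u_m}-a_m\cdot dz \enspace .
\]
Let $J\in R_{nd}$ be the determinant of the matrix $(\partial_if_l)$ with $2\leq i\leq n$ and $1\leq l<n$; for $n=1$ this means $J=1$.
Evaluating $dz_1,\omega_1,\dots,\omega_k$ on the fields $\partial_i$ and $\theta_j$ gives a matrix with determinant $\pm J$.
It has $n-1$ rows with entries in $R_d$, and the other rows are constant.
So these forms are a basis wherever $Ju_1\cdots u_m\neq0$.
Let $\xi,\eta_1,\dots,\eta_k$ be the dual vector fields.
They commute, since the forms are closed.
By Cramer's rule $J\xi$ and $J\eta_i$ map $R_D$ to $R_{D+nd}$.

\begin{definition}
  A \emph{flat disc} is a holomorphic map $\varphi:\DD\to B_3$ whose first coordinate is $\varphi_1(\zeta)=\varphi_1(0)+\rho\zeta$ with $\rho\neq0$, such that each $\hat f_l\circ\varphi$ is constant and $\hat J\circ\varphi$ has no zeros.
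  For $P\in R$ we abbreviate $P_\varphi=\hat P\circ\varphi$.
  The \emph{growth index} in degree $D$ is
  \[
    \Phi(D) \ = \ 1+\sup\int_{\DD_{1/2}}\bigl|P_\varphi'/P_\varphi\bigr|\,dA \enspace ,
  \]
  where the supremum is over all flat discs $\varphi$ and all $P\in R_D$ with $P_\varphi\not\equiv0$.
\end{definition}

Each \emph{subdisc} $\zeta\mapsto\varphi(\zeta_0+\ell\zeta)$, with $0<\ell\leq1-|\zeta_0|$, of a flat disc is flat.
Once a flat disc is given, we view $\zeta=(z_1-\varphi_1(0))/\rho$ as a coordinate on $\CC^N$, and we rescale $\xi$ so that it is dual to $d\zeta$.
All forms $\omega_i$ vanish on the \emph{lift} $(\varphi,e^{a_1\cdot\varphi},\dots,e^{a_m\cdot\varphi})$, and hence $\xi$ acts there as $d/d\zeta$.

\begin{lemma}\label{lem:apriori}
  For fixed $n$, $m$ and $d$ the index $\Phi(D)$ is bounded by a polynomial in $D$.
\end{lemma}
\begin{proof}
  Let $D\geq d$, and let $p$ be the bound \eqref{eq:kho} for degree $D$.
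  A simple zero of $P_\varphi-b$ is a nondegenerate solution of a system $\hat f_l=\text{const}$, $\hat P=b$.
  Perturbing $b$, we see that a nonconstant $P_\varphi$ takes no value more than $p$ times.
  Suppose that $P_\varphi$ has no zero in the disc of radius $r\leq\frac12$ around $\zeta\in\DD_{1/2}$.
  By Bloch's theorem the image of this disc under $\log P_\varphi$ contains a disc of radius $cr|P_\varphi'/P_\varphi|(\zeta)$.
  That disc cannot contain $p+1$ points which are congruent modulo $2\pi i$, and so $|P_\varphi'/P_\varphi|(\zeta)\leq Cp/r$.
  As there are at most $p$ zeros, integrating gives $\Phi(D)\leq Cp^2$.
\end{proof}

The next lemma expresses a primitive in terms of derivatives.
The point is that the estimate does not depend on the size of the functions $\mu_i$.

\begin{lemma}\label{lem:primitive}
  Let $\mu_1,\dots,\mu_s$ be holomorphic on $\DD$ with $|\mu_i'|\leq2$, and put $L_i=(\frac{d}{d\zeta}-\mu_i)\cdots(\frac{d}{d\zeta}-\mu_1)$.
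  Then there are holomorphic functions $c_1,\dots,c_s$ on $\DD_{3/4}$ with $|c_j|\leq(Cs)^{3s}$ such that every solution of $L_sh=0$ satisfies
  \[
    \bigl(c_1h+c_2h'+\dots+c_sh^{(s-1)}\bigr)' \ = \ h \enspace .
  \]
\end{lemma}
\begin{proof}
  Let $\|\cdot\|_i$ be the supremum norm on the disc of radius $r_i=1-i/(4s)$, and let $b_i=\mu_i(0)$.
  Starting with $y_0=-1$ we solve $y_i'+\mu_iy_i=-y_{i-1}$ as follows.
  The function $E(\zeta)=\exp\int_0^\zeta(\mu_i-b_i)$ satisfies $e^{-1}\leq|E|\leq e$.
  Let $\zeta_*$ minimise $\operatorname{Re}(b_i\zeta)$ on the closed disc of radius $r_{i-1}$, and put
  \[
    y_i(\zeta) \ = \ -\frac{1}{E(\zeta)}\int_{\zeta_*}^{\zeta}e^{-b_i(\zeta-t)}E(t)\,y_{i-1}(t)\,dt \enspace .
  \]
  Along the line segment the exponential has modulus at most one, whence $\|y_i\|_{i-1}\leq2e^2\|y_{i-1}\|_{i-1}$.
  The differential equation gives $|b_iy_i|\leq|y_{i-1}|+|y_i'|+2|y_i|$, and Cauchy's estimate gives $\|y_i'\|_i\leq4s\|y_i\|_{i-1}$.
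  Therefore
  \[
    (1+|b_i|)\,\|y_i\|_i \ \leq \ Cs\,\|y_{i-1}\|_{i-1} \enspace .
  \]
  With $L_0$ the identity, the derivative of $\sum_{i=1}^sy_iL_{i-1}h$ is the telescoping sum $\sum_i(y_iL_ih-y_{i-1}L_{i-1}h)=h$.
  By induction and Cauchy's estimate, the norms $\|\cdot\|_i$ of the coefficients of $L_i$ sum up to at most $(7s)^i\prod_{j\leq i}(1+|b_j|)$.
  So the factors $1+|b_j|$ cancel in the coefficients of $\sum_iy_iL_{i-1}$, and these are the desired functions.
\end{proof}

\paragraph*{Wronski polynomials.}
Let $D\geq nd$ and $P\in R_D$, and let $\varphi$ be a flat disc with $P_\varphi\not\equiv0$.
We consider the rational functions
\[
  F_j \ = \ \xi^j\log P \quad (j\geq1) \qquad\text{and}\qquad g_i \ = \ \eta_i\log P \quad (1\leq i\leq k) \enspace .
\]
Since the vector fields commute we have
\begin{equation}\label{eq:diff}
  d\log P \ = \ F_1\,d\zeta+\sum_ig_i\,\omega_i \qquad\text{and}\qquad dF_j \ = \ F_{j+1}\,d\zeta+\sum_i(\xi^jg_i)\,\omega_i \enspace .
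\end{equation}
To keep track of degrees, let $\cS_j$ be the space of quotients $Q/(PJ)^{2j}$ with $Q\in R_{4jD}$.
Then $\cS_j\subseteq\cS_{j+1}$ and $\cS_i\cS_j\subseteq\cS_{i+j}$, and the quotient rule shows $\xi\cS_j\subseteq\cS_{j+1}$.
As $F_1,g_i\in\cS_1$, we obtain $F_j\in\cS_j$ and $\xi^jg_i\in\cS_{j+1}$.

Relabel the forms $\omega_i$ so that the restrictions of $\xi g_1,\dots,\xi g_s$ to the lift of $\varphi$ are a basis of the space spanned by the restrictions of all $\xi g_i$.
Here $0\leq s\leq k$.
For $1\leq i\leq s$ the Wronskian $\det(\xi^jg_l)_{1\leq j,l\leq i}$ lies in $\cS_{i(i+3)/2}\subseteq\cS_{N^2}$.
So it equals $Q_i/Q_0$, where $Q_0=(PJ)^{2N^2}$.
We call $Q_0,\dots,Q_s\in R_{4N^2D}$ the \emph{Wronski polynomials} of $P$ along $\varphi$.
None of them vanishes identically on $\varphi$, and passing to a subdisc only multiplies them by nonzero constants.

\begin{proposition}\label{prop:key}
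  Suppose that $\|\varphi(\zeta)-\varphi(0)\|\leq\frac14$ on $\DD$.
  Suppose further that, for each $Q\in\{P,Q_0,\dots,Q_s\}$, the function $Q_\varphi$ has no zeros and satisfies $|(\log Q_\varphi)''|\leq1$ on $\DD$.
  Then $\lambda=(\log P_\varphi)'(0)$ satisfies $|\lambda|\leq(ND)^{CN}$.
\end{proposition}
\begin{proof}
  Let $\mu_i$ be the logarithmic derivative of $(Q_i)_\varphi/(Q_{i-1})_\varphi$; then $|\mu_i'|\leq2$.
  By the classical factorisation in terms of Wronskians \cite{Pol}, the operator $L_s$ annihilates the restriction of each $\xi g_i$.
  Lemma~\ref{lem:primitive} yields functions $c_1,\dots,c_k$, with $c_j=0$ for $j>s$, and \emph{constants} $\beta_1,\dots,\beta_k$ such that
  \begin{equation}\label{eq:mult}
    g_i \ = \ \beta_i+\sum_{j=1}^kc_j\,\xi^jg_i \qquad\text{for } 1\leq i\leq k
  \end{equation}
  on the lift of $\DD_{3/4}$.
  We have no control over the size of the $\beta_i$, and none is needed.
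  With $K=(Ck)^{3k}$ the lemma and Cauchy's estimates give
  \begin{equation}\label{eq:bounds}
    |c_1|,\dots,|c_k| \leq K \qquad\text{and}\qquad |F_1-\lambda|,\,|F_2|,\dots,|F_{k+1}| \leq K
  \end{equation}
  for $|\zeta|\leq\frac12$.
  Let $(z^0,u^0)$ be the centre of the lift, and let $\epsilon>0$ be the minimum of $|J_\varphi|$ for $|\zeta|\leq\frac12$.

  Now we treat $c_1,\dots,c_k$ as independent variables.
  Let $\Sigma$ be the set of all $(z,u,c)\in\CC^{N+k}$ which satisfy
  \[
    P=P(z^0,u^0)\,,\quad |J|\geq\epsilon\,,\quad |\zeta|\leq\tfrac12\,,\quad |z_i-z_i^0|\leq1 \ \ (i\geq2)\,,\quad |u_j/u_j^0-1|\leq\tfrac12
  \]
  as well as \eqref{eq:mult} and \eqref{eq:bounds}.
  We embed $\Sigma$ by the $3N$ complex coordinates
  \[
    2\zeta\,,\quad z_i-z_i^0\,,\quad 2\Bigl(\frac{u_j}{u_j^0}-1\Bigr)\,,\quad \frac{c_j}{K}\,,\quad \frac{F_1-\lambda}{K}\,,\quad \frac{F_2}{K},\dots,\frac{F_{k+1}}{K}\,,\quad \frac{\epsilon}{J} \enspace .
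  \]
  The inequalities say that each of these coordinates, $y$, has modulus at most one.
  We express this as $|y|^2+t^2=1$ with a new real variable $t$.
  After clearing denominators, all equations have degree at most $4ND+1$.
  Summing their squares we arrive at the zero set $\Sigma'\subset\RR^{9N}$ of one polynomial of degree at most $10ND$.
  It lies in a ball of radius $\sqrt{3N}$ and projects onto $\Sigma$.

  The forms $\omega_i$ have primitives $w_i$ which are single-valued near $\Sigma$ and vanish on the lift of $\varphi$, namely $f_l-f_l(z^0,u^0)$ and $\Log(u_j/u_j^0)-a_j\cdot(z-z^0)$.
  Put $H=\lambda\zeta+\sum_i\beta_iw_i$.
  By \eqref{eq:diff} and \eqref{eq:mult}, at each point of $\Sigma$ we have
  \[
    d\log P-dH \ = \ (F_1-\lambda)\,d\zeta+\sum_{j=1}^kc_j\,(dF_j-F_{j+1}\,d\zeta) \enspace .
  \]
  Along a rectifiable path in $\Sigma'$ the polynomial $P$ is constant, and so $H$ changes by at most $3kK^2$ times the length.
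  By Theorem~\ref{thm:dk} there is a number $T=(ND)^{CN}$ such that $\Sigma'$ has at most $T$ components, and $H$ varies by at most $T$ on each of them.

  On the other hand, $\log(P_\varphi(\zeta)/P_\varphi(0))$ differs from $\lambda\zeta$ by at most $\frac18$ for $|\zeta|\leq\frac12$.
  By Rouch\'e's theorem it takes the value $2\pi i\nu$ at some $\zeta_\nu\in\DD_{1/2}$ for every integer $\nu$ with $2\pi|\nu|<\frac12|\lambda|-\frac18$.
  The lift of $\zeta_\nu$, together with the values $c_j(\zeta_\nu)$, is a point of $\Sigma$; note that $e^{1/4}-1<\frac12$.
  At this point $H=\lambda\zeta_\nu$ lies within $\frac18$ of $2\pi i\nu$.
  Hence each component of $\Sigma'$ accounts for at most $T+1$ values of $\nu$, and we conclude that $|\lambda|\leq CT^2$.
\end{proof}

A function with growth index $M$ satisfies the hypothesis of Proposition~\ref{prop:key} on most subdiscs of radius about $M^{-3/4}$.
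This is much larger than $M^{-1}$, and the gain suffices to remove the hypothesis.

\begin{theorem}\label{thm:growth}
  For $D\geq nd$ we have $\Phi(D)\leq(ND)^{CN}$.
\end{theorem}
\begin{proof}
  We start with a decomposition which holds for any $Q\in R_e$ with $q=Q_\varphi\not\equiv0$.
  Covering by subdiscs shows that the integral of $|q'/q|$ over $\DD_{7/8}$ is at most $C\Phi(e)$.
  So the same bound holds for the integral along some circle around $0$ with radius between $\frac34$ and $\frac78$.
  By the argument principle there are at most $C\Phi(e)$ zeros $\zeta_i$ inside, counted with multiplicity.
  Cauchy's formula gives
  \begin{equation}\label{eq:decomp}
    \frac{q'}{q} \ = \ \sum_i\frac{1}{\zeta-\zeta_i}+\psi\,,\qquad\text{where } |\psi|,|\psi'|\leq C\Phi(e) \text{ on } \DD_{5/8} \enspace .
  \end{equation}

  Let $P\in R_D$ with $P_\varphi\not\equiv0$, and put $M=CN\Phi(4N^2D)$.
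  We apply \eqref{eq:decomp} to $P$ and to its Wronski polynomials, and we collect all their zeros $\zeta_i$ in one list, of length at most $M$.
  Let $0<\epsilon<1$ and $t=\frac1{10}(\epsilon/M)^{1/2}$.
  Let $E$ be the set of those $\zeta_0\in\DD_{1/2}$ which lie within $2t$ of some $\zeta_i$ or satisfy $\sum_i|\zeta_0-\zeta_i|^{-1}>CM/\epsilon$.
  By Markov's inequality the area of $E$ is at most $\epsilon$.

  Take $\zeta_0\in\DD_{1/2}\setminus E$ and $|\zeta-\zeta_0|\leq t$.
  Then $|\zeta-\zeta_i|$ is at least $t$ and at least $\frac12|\zeta_0-\zeta_i|$.
  So none of our polynomials $Q$ vanishes at $\zeta$, and
  \[
    |(\log Q_\varphi)''(\zeta)| \ \leq \ M+\frac2t\sum_i\frac{1}{|\zeta_0-\zeta_i|} \ \leq \ C(M/\epsilon)^{3/2} \enspace .
  \]
  Moreover, $\|\varphi'\|\leq8$ on $\DD_{5/8}$ by Cauchy's estimate.
  Hence Proposition~\ref{prop:key} applies to the subdisc of radius $\ell=c(\epsilon/M)^{3/4}\leq t$ around $\zeta_0$.
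  It gives $|P_\varphi'/P_\varphi|(\zeta_0)\leq(ND)^{CN}/\ell$.

  The integral of $|\zeta-\zeta_i|^{-1}$ over $E$ is at most $C\sqrt\epsilon$.
  So, by \eqref{eq:decomp} for $P$ alone, the integral of $|P_\varphi'/P_\varphi|$ over $E$ is at most $C\sqrt\epsilon\,\Phi(D)$.
  Taking the supremum we obtain
  \[
    \Phi(D) \ \leq \ (ND)^{CN}(M/\epsilon)^{3/4}+C\sqrt\epsilon\,\Phi(D) \enspace .
  \]
  As $\Phi(D)$ is finite, a small absolute $\epsilon$ allows us to absorb the last term, and
  \[
    \log\Phi(D) \ \leq \ CN\log(ND)+\tfrac34\log\Phi(4N^2D) \enspace .
  \]
  We iterate this inequality.
  By Lemma~\ref{lem:apriori} the remainder $(\frac34)^j\log\Phi((4N^2)^jD)$ tends to zero.
  The remaining series is $CN\sum_{j\geq0}(\frac34)^j\log(N(4N^2)^jD)$, which is at most $CN\log(ND)$.
\end{proof}

\section{Counting zeros}\label{sec:count}
\noindent
A curve is covered by flat discs, but these are small where the curve is strongly bent.
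The bending is itself measured by exponential polynomials, and so Theorem~\ref{thm:growth} controls it too.
The way of selecting points of large curvature below is familiar from minimal surfaces; cf.\ \cite{CS}.

\begin{proposition}\label{prop:curve}
  Let $f_1,\dots,f_n\in R_d$.
  Suppose that the differentials of $\hat f_1,\dots,\hat f_{n-1}$ are independent along their zero set $\Gamma'\subseteq B_3$, and that $\hat f_n$ has only isolated zeros on $\Gamma'$.
  Let $A$ be the area of the curve $\Gamma=\Gamma'\cap B_2$.
  Then $\hat f_n$ has at most $(Nd)^{CN}A$ zeros on $\Gamma\cap B_1$.
\end{proposition}
\begin{proof}
  We give $\Gamma$ the induced Riemannian metric, and we write $\dist$ for the path distance and $\Gamma(p,r)$ for the corresponding balls.
  Let $-\kappa^2$ be the Gauss curvature, with $\kappa\geq0$.
  Along a path of unit speed the complex tangent line turns with speed $\kappa/\sqrt2$.
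  Put $\delta(p)=2-\|p\|$ and
  \[
    r(p) \ = \ \min\Bigl\{\delta(p),\ \inf_{q\in\Gamma}\bigl(\dist(p,q)+1/\kappa(q)\bigr)\Bigr\} \enspace .
  \]
  The function $r$ is $1$-Lipschitz, and $\kappa\leq1/r$.
  Closed balls around $p$ of radius less than $\delta(p)$ are compact.
  As $\Gamma$ is relatively compact in $\Gamma'$, the functions $\kappa$ and $\delta/r$ are bounded.
  So the integrals
  \[
    I \ = \ \int_\Gamma\frac{\delta}{r}\,dA \qquad\text{and}\qquad \cK \ = \ \int_\Gamma\delta^2\kappa^2\,dA
  \]
  are finite.
  We will bound each one in terms of the other.

  First we construct flat discs.
  Given $p$, choose unitary coordinates in which the tangent line at $p$ is parallel to the $z_1$-axis, and put $\rho=r(p)/10$.
  Let $\varphi_p$ be the local parametrisation with $\varphi_p(0)=p$ and first coordinate $p_1+\rho\zeta$.
  As long as $|\zeta|\leq1$ and $\|\varphi_p'\|\leq2\rho$, it stays within distance $r(p)/5$ of $p$, where $\kappa\leq2/r(p)$.
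  Hence the tangent line turns by less than $\frac25$, and in fact $\|\varphi_p'\|\leq\rho/\cos\frac25<2\rho$.
  By continuation, $\varphi_p$ is a flat disc with $\|\varphi_p'\|\leq2\rho$ on all of $\DD$.
  The set $V_p=\varphi_p(\DD_{1/2})$ lies between $\Gamma(p,r(p)/20)$ and $\Gamma(p,r(p)/10)$.
  We call $\Gamma(p,r(p)/100)$ the \emph{core} at $p$; it contains $\varphi_p(\DD_{1/20})$, and so its area is at least $cr(p)^2$.
  If the cores at $p$ and $q$ meet, then $\dist(p,q)<r(p)/20$.

  Let $T=(Nd)^{CN}$ be the bound from Theorem~\ref{thm:growth} for $D=nd$.
  For $Q\in R_{nd}$ the integral of $\|\nabla\log|\hat Q|\|$ over $V_p$ is at most $Tr(p)$; we read the integrand as zero on components where $\hat Q$ vanishes identically.
  Choose a maximal set of points $p$ with disjoint cores.
  Then the sets $V_p$ cover $\Gamma$, and
  \begin{equation}\label{eq:grad}
    \int_\Gamma\delta\,\bigl\|\nabla\log|\hat Q|\bigr\|\,dA \ \leq \ CT\sum_p\delta(p)r(p) \ \leq \ CT\,I \enspace .
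  \end{equation}
  The function $\chi=(4-\|z\|^2)^2$, extended by zero outside $B_2$, is continuously differentiable with $\chi\geq4\delta^2$ and $\|\nabla\chi\|\leq32\delta$.
  By Green's formula the sum of $2\pi\chi$ over the zeros of $\hat f_n$ equals $-\int\nabla\chi\cdot\nabla\log|\hat f_n|\,dA$.
  So \eqref{eq:grad} shows that there are at most $CT\,I$ zeros in $B_1$.

  The signed maximal minors of the matrix $(\partial_if_l)$, with $1\leq i\leq n$ and $l<n$, are polynomials $v_1,\dots,v_n\in R_{nd}$.
  They give a holomorphic tangent field $\hat v$ on $\Gamma'$ without zeros, and therefore $\kappa^2=\Delta\log\|\hat v\|$.
  The gradient of $\log\|\hat v\|$ is a convex combination of the gradients of the functions $\log|\hat v_i|$.
  Using Green's formula and \eqref{eq:grad} once more we get
  \begin{equation}\label{eq:KI}
    \cK \ \leq \ CnT\,I \enspace .
  \end{equation}

  For the reverse estimate let $X$ be the set of points $q$ with $r(q)\kappa(q)=1$.
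  For $q\in X$ write $\varphi_q'=\rho\,(1,h)$, so that $h(0)=0$, $\|h\|\leq2$ and $\|h'(0)\|=\rho\kappa(q)/\sqrt2\geq c$.
  In the parameter $\zeta$ the density of $\kappa^2dA$ is at least $c\|h'\|^2$, and $\|h'\|^2$ is subharmonic.
  So the integral of $\kappa^2$ over the core at $q$ is at least $c$.
  Let $X_0\subseteq X$ be a maximal subset with disjoint cores.
  It is finite, and
  \begin{equation}\label{eq:X}
    \sum_{q\in X_0}\delta(q)^2 \ \leq \ C\cK \enspace .
  \end{equation}
  If $r(p)<\delta(p)$, then the infimum in the definition of $r(p)$ is attained at some $q$, and
  \[
    r(p) \ = \ \dist(p,q)+1/\kappa(q) \ \geq \ \dist(p,q)+r(q) \ \geq \ r(p) \enspace .
  \]
  Thus $q\in X$, and the distance $\sigma(p)$ from $p$ to $X_0$ is at most $r(p)$.

  Let $0<\tau\leq\frac14$.
  Each point $p$ with $r(p)<\tau\delta(p)$ lies in one of the truncated Voronoi cells
  \[
    U_q \ = \ \{\,p\in\Gamma \mid \dist(p,q)=\sigma(p)<2\tau\delta(q)\,\} \qquad\text{for } q\in X_0 \enspace .
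  \]
  These cells overlap in null sets only, as the Lipschitz function $\sigma$ is not differentiable at a common point.
  Each cell is star-shaped.
  Up to a null set it is given by $0<t<t(\vartheta)$ in geodesic polar coordinates around $q$, with $dA=j\,dt\,d\vartheta$.
  Here $j_{tt}=\kappa^2j$, with $j=0$ and $j_t=1$ at $t=0$.
  By convexity $j/t\leq j_t\leq1+\int_0^{t(\vartheta)}\kappa^2j\,dt$, and hence
  \[
    \int_{U_q}\frac{dA}{\sigma} \ \leq \ 2\tau\delta(q)\Bigl(2\pi+\int_{U_q}\kappa^2\,dA\Bigr) \enspace .
  \]
  On $U_q$ the function $\delta$ is within a factor of two of $\delta(q)$.
  We multiply by $\delta(q)$, sum over $X_0$ and use \eqref{eq:X}.
  The points with $r\geq\tau\delta$ contribute at most $A/\tau$ to $I$, and so $I\leq A/\tau+C\tau\cK$.
  With \eqref{eq:KI} and $\tau=c/(nT)$ this gives $I\leq CnTA$.
  Thus there are at most $CnT^2A$ zeros.
\end{proof}

We are ready for the main result.

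\begin{theorem}\label{thm:main}
  Consider $n$ exponential polynomials of degree $d$ on $\CC^n$, with $m$ complex frequencies of norm at most one.
  They have at most $((n+m)d)^{Cn(n+m)}$ isolated common zeros, counted with multiplicity, in any open ball of radius one.
\end{theorem}
\begin{proof}
  We may take the ball to be $B_1$.
  Let $Z_n$ be the supremum of the numbers in question, for given $m$ and $d$, and put $Z_0=1$.
  Fix a system $f_1,\dots,f_n$ and finitely many of its isolated zeros in $B_1$.
  Subtract small generic constants from the $f_l$.
  By Sard's theorem the hypotheses of Proposition~\ref{prop:curve} are then satisfied, and each chosen zero splits into as many nondegenerate zeros in $B_1$ as its multiplicity indicates.

  By Wirtinger's formula the area of $\Gamma$ is the sum of the areas of its $n$ coordinate projections, counted with multiplicity.
  For almost every $b\in\DD_2$ the points of $\Gamma$ with $z_i=b$ are nondegenerate zeros of $n-1$ exponential polynomials in $n-1$ variables.
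  They lie in a ball of radius two, which is covered by $C^n$ open unit balls.
  Hence $A\leq4\pi n\,C^nZ_{n-1}$, and the proposition gives $Z_n\leq(Nd)^{CN}Z_{n-1}$.
  The claim follows by induction.
\end{proof}

\begin{example}\label{ex:sharp}
  Let $n=1$, and let the frequencies be linearly independent over $\QQ$.
  Then $P\mapsto\hat P$ is injective, and by linear algebra some nonzero exponential polynomial of degree $d$ vanishes at the origin to order at least $\binom{d+m+1}{m+1}-1$.
  For $d\geq(m+1)^2$ this is at least $d^{(m+1)/2}$.
  For larger $n$ we add the equations $z_2=\dots=z_n=0$.
  So, for fixed $n$ and in this range of degrees, the maximal number of zeros in Theorem~\ref{thm:main} is $d^{\Theta(m)}$.
  For $d=(m+1)^2$ this equals $2^{\Theta(m\log m)}$, whereas \eqref{eq:kho} exceeds $2^{2m^2}$.
\end{example}

\section{Fewnomials and Hahn series}\label{sec:few}
\noindent
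Now we consider a system of real Hahn polynomials
\begin{equation}\label{eq:system}
  \sum_{j=1}^mc_{ij}\,x^{a_j} \ = \ 0 \qquad\text{for } 1\leq i\leq n \enspace ,
\end{equation}
with distinct exponents $a_1,\dots,a_m\in\RR^n$ of any size.
We assume that the exponents span $\RR^n$ affinely, since otherwise no solution is isolated.
In particular, $m>n$.

\begin{corollary}\label{cor:spread}
  Let $S$ be a set of nondegenerate positive solutions of \eqref{eq:system} on which each quotient $x^{a_i-a_j}$ varies by a factor of at most $e^L$.
  Then $|S|\leq m^{Cnm}(1+L)^n$.
\end{corollary}
\begin{proof}
  Divide by $x^{a_1}$, and put $z=\log x$.
  Choose linear coordinates in which $\sum_j((a_j-a_1)\cdot z)^2$ is the square of the Euclidean norm.
  Then the frequencies have norm at most one, and $\log S$ has diameter at most $\sqrt m\,L$.
  This subset of $\RR^n$ is covered by $(1+4\sqrt m\,L)^n$ open unit balls, and we apply Theorem~\ref{thm:main} with $d=1$.
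\end{proof}

So, for fixed $n$, the bound is $2^{O(m\log m)}$ even if the quotients vary by a doubly exponential factor.
To count all solutions we need to know where they are.
Tropical geometry answers this question, provided that its cells meet at angles which are not too small; cf.\ \cite{EPR} for the distance between one exponential sum and its tropicalisation.

\begin{definition}
  For a forest with $n$ edges on the nodes $1,\dots,m$ consider the $n{\times}n$-matrix with one row $a_i-a_j$ for each edge $\{i,j\}$.
  The \emph{transversality} $\gamma$ of the exponents is the least singular value of any of these matrices, divided by the diameter of $\{a_1,\dots,a_m\}$.
\end{definition}

We have $\gamma\leq1$, and $\gamma>0$ for generic exponents.
Scaling the exponents does not change $\gamma$.
For $n=2$ the condition $\gamma>0$ says that no two of the segments between exponent vectors are parallel.

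\begin{theorem}\label{thm:positive}
  Suppose that $\gamma>0$.
  Then, for all real coefficients, the system \eqref{eq:system} has at most $m^{Cnm}\gamma^{-n}$ nondegenerate positive solutions.
\end{theorem}
\begin{proof}
  Let $x$ be such a solution.
  The matrix $(c_{ij}x^{a_j})$ has rank $n$, and its columns sum up to zero.
  Choose a set $B$ of $n$ columns whose determinant has maximal absolute value, and let $b_{ij}$ be the coefficient of column $i\in B$ in column $j\notin B$.
  Cramer's rule gives $|b_{ij}|\leq1$, and we have $\sum_{j\notin B}b_{ij}=-1$.
  So for each $i\in B$ there is an index $j(i)\notin B$ with $1/m\leq|b_{i,j(i)}|\leq1$.
  The $n$ edges $\{i,j(i)\}$ form a forest, and there are at most $m^{2n}$ possibilities for $B$ and the indices $j(i)$.

  Now $b_{ij}$ equals $x^{a_j-a_i}$ times a number which only depends on $B$ and the coefficients.
  If two solutions $x$ and $x'$ lead to the same choices, then
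  \[
    |(a_{j(i)}-a_i)\cdot(\log x-\log x')| \ \leq \ \log m \qquad\text{for all } i\in B \enspace .
  \]
  By the definition of $\gamma$, the solutions with the same choices satisfy the hypothesis of Corollary~\ref{cor:spread} with $L=\sqrt n\,(\log m)/\gamma$.
\end{proof}

\paragraph*{Hahn series of arbitrary rank.}
Let $\hahn{\RR}$ be the field of Hahn series with value group $\RR^r$, ordered lexicographically.
It is real-closed, and $\hahn{\CC}$ is its algebraic closure; see \cite[\S2]{JS}.
Since Theorem~\ref{thm:main} is uniform in the coefficients, it carries over to these fields.
No transversality is required here.

\begin{corollary}\label{cor:hahn}
  Consider $n$ Laurent polynomials in $n$ variables over $\hahn{\CC}$ with $m$ monomials altogether, and prescribe the leading term of each coordinate.
  Then at most $m^{Cnm}$ isolated roots in the torus, counted with multiplicity, have these leading terms.
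\end{corollary}
\begin{proof}
  We may assume $m>n$ and, after scaling the variables, that all prescribed leading terms equal $1$.
  Fix the exponents, and let $\Lambda$ be the largest of their norms.
  Over $\CC$ we substitute $x_i=e^{z_i/\Lambda}$ and apply Theorem~\ref{thm:main}.
  This yields a rational $\epsilon>0$ such that, for all complex coefficients, at most $m^{Cnm}$ isolated roots, with multiplicity, satisfy $|x_i-1|<\epsilon$ for all $i$.
  Being an isolated root of a given multiplicity is a rank condition on finitely many Taylor coefficients, and the multiplicities are bounded in terms of the exponents.
  So this is a first-order statement about ordered fields, and by Tarski's principle it holds over $\hahn{\RR}$.
  For a root with leading terms $1$ each $|x_i-1|$ is infinitesimal.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}
\noindent
Fix $n$, and suppose that some family of systems has more than $2^{O(m\log m)}$ nondegenerate positive solutions.
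By Corollary~\ref{cor:spread} these solutions spread over more than $2^{O(m\log m)}$ orders of magnitude, and by Theorem~\ref{thm:positive} the exponents are extremely close to special position.
So only long non-transversal cells of the tropical intersection remain to be understood.
\begin{question}
  Does Theorem~\ref{thm:positive} hold without the factor $\gamma^{-n}$?
\end{question}

The factor $n$ in the exponent of \eqref{eq:main} arises because we apply Proposition~\ref{prop:curve} once for each variable.
The constants $\beta_i$ in \eqref{eq:mult} depend on the flat disc, and for this reason we cannot treat all discs with a single algebraic set $\Sigma$.
\begin{question}
  Can the exponent in Theorem~\ref{thm:main} be lowered to $C(n+m)$?
\end{question}

Finally, Proposition~\ref{prop:key} relies on the forms $\omega_i$ being closed.
This fails for general Pfaffian chains, for which Khovanskii's bound has the same quadratic exponent.
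\begin{question}
  Is there a bound like \eqref{eq:main} for arbitrary Pfaffian functions on a bounded domain?
\end{question}

\end{document}
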